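\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Free products of inclusions]{A dichotomy for free products of inclusions of \\ von Neumann algebras without conditional expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}
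\maketitle

\begin{abstract}
A free product of arbitrary inclusions of von Neumann algebras, one of the subalgebras being diffuse, is shown to be either irreducible or split, and a Hilbert--Schmidt norm built from modular operators decides which. In particular, free products of two-dimensional Borchers triples have no local observables. This answers a question of Longo, Tanimoto and Ueda.
\end{abstract}

\section{Introduction}

The factoriality of free products with respect to arbitrary faithful normal states was settled by Ueda in \cite{U11}, and in \cite{U13} he carried the analytical part of that work over to amalgamated free products. Methods of this kind also control the relative commutant of $N=\star_i N_i$ in $M=\star_i M_i$ when each $N_i\subseteq M_i$ is the range of a state-preserving conditional expectation; see \cite{GGKLN} for recent results. The inclusions met in quantum field theory have no such expectations, and their free products behave differently. Longo, Tanimoto and Ueda \cite{LTU} showed that $N'\cap M$ is trivial for infinitely many copies of one half-sided modular inclusion or of one Borchers triple. They also showed that it is large for finitely many conformal nets with the trace class property and sufficiently separated intervals. They left open whether the free product of \emph{finitely} many two-dimensional Borchers triples has non-trivial double cone algebras, that is, whether it has any local observables. The components may have plenty of them, as the massive free field does. A similar gap exists for the free Gaussian functor. D'Antoni, Longo and R\u{a}dulescu \cite{DLR} obtained the split property there at large distances. Correa da Silva and Lechner \cite{CL} proved, even on twisted Fock spaces, irreducibility for half-sided modular inclusions and the split property under an $L^2$-nuclearity bound.

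The purpose of this paper is to locate the exact boundary between the two behaviors. To an inclusion with a faithful normal state we attach the number
\[
\theta(N\subseteq M)=1-\Vert\Delta_M^{1/4}\Delta_N^{-1/4}\Vert_{\mathrm{HS}}^{-2}\in[0,1].
\]
Suppose that there are at least two components, that $N_i\neq\C$ for all $i$, and that some $N_i$ is diffuse. Theorem \ref{T-main} says that $N'\cap M=\C$ if $\sum_i\theta(N_i\subseteq M_i)>1$, and that there is a type I factor between $N$ and $M$ if $\sum_i\theta(N_i\subseteq M_i)\leq1$. No other case occurs. It follows that the question of \cite{LTU} has a negative answer, already for two components and for double cones of every size. We also obtain the exact splitting distance for free products of conformal nets, and the same dichotomy for the free Gaussian functor.

The idea comes from the proof of \cite[Proposition 3.5]{U13}, a descendant of the $14\varepsilon$-argument of Murray and von Neumann. There the Hilbert space is cut up according to the first and last letters of words. Conjugation by $n$ unitaries from a centralizer moves one of the pieces into $n$ mutually orthogonal positions. Hence the average of these conjugations shrinks that piece, while it fixes everything that commutes with the unitaries. Without an expectation, $N$ may contain no usable unitary. What survives is that such an average belongs to the algebra generated by $N$ and $M'$. We use a more general element of this algebra, made of long words whose modular weights nearly cancel. It fixes a modification of the vacuum vector, and it still shrinks the relevant piece. Such an element exists above the threshold. At and below the threshold we prove instead that the vacuum state is normal on $N\bar\otimes M'$, by cutting each word where a random walk formed by its modular weights attains its minimum. The form of the threshold was suggested by the transition between dissipativity and ergodicity found by Arano, Isono and Marrakchi \cite{AIM} for Gaussian actions of groups acting on trees; their results are not used.

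Section 2 fixes the setting. Section 3 contains two estimates on tensor products of functionals, followed by their use in the two halves of the dichotomy. In section 4 we prove the main theorem and apply it to Borchers triples and conformal nets, and then treat the free Gaussian functor.

Inner products $(\,\cdot\,|\,\cdot\,)$ are linear in the first variable, $\odot$ is the algebraic tensor product, and $[X]$ is the closed linear span of $X$. Subalgebras are unital. We refer to \cite{Ta} for modular theory and to \cite{VDN} for free products.

\section{Free Products of Inclusions}

By an \emph{inclusion} we mean von Neumann algebras $N\subseteq M$ together with a faithful normal state on $M$. No conditional expectation is assumed. Let $M$ act on its GNS space $\cH$ with cyclic and separating unit vector $\Omega$, and put $\cK:=[N\Omega]$. The modular objects $\Delta_M,J_M$ act on $\cH$, and $\Delta_N,J_N$ act on $\cK$. We write $N^\circ$ and $M'^\circ$ for the kernels of the vector state of $\Omega$, and $\cK^\circ,\cH^\circ$ for the orthogonal complements of $\Omega$. For $a\in N$ one has $\Vert\Delta_M^{1/2}a\Omega\Vert=\Vert a^*\Omega\Vert=\Vert\Delta_N^{1/2}a\Omega\Vert$. By interpolation, the formula
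\begin{equation}\label{E-C}
C\Delta_N^{1/4}a\Omega:=\Delta_M^{1/4}a\Omega,\qquad a\in N,
\end{equation}
therefore defines a contraction $C:\cK\to\cH$. This is the operator behind the $L^2$-nuclearity condition of \cite{BDL}. It fixes $\Omega$ and maps $\cK^\circ$ into $\cH^\circ$. Set
\[
\kappa:=\Vert C\!\upharpoonright_{\cK^\circ}\Vert_{\mathrm{HS}}^2\in[0,\infty],\qquad
\theta(N\subseteq M):=\frac{\kappa}{1+\kappa}=1-\Vert C\Vert_{\mathrm{HS}}^{-2}.
\]
Then $\kappa>0$ if and only if $N\neq\C$. If there is a state-preserving conditional expectation onto $N$, then $C$ is an isometry and $\kappa=\dim N-1$.

It is convenient to isolate the structure that will be used.

\begin{definition}\label{D-corr}
Let $D$ be a positive non-singular self-adjoint operator on a Hilbert space $\cG$, and $J$ an anti-unitary involution with $JDJ=D^{-1}$. Let $\cA$ be a core for $D^{1/2}$ which is invariant under $t\mapsto t^*:=JD^{1/2}t$. A \emph{correlation} is a linear functional $\omega$ on $\cA$ with $\omega(t^*)=\overline{\omega(t)}$. We put
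\[
\kappa(\omega):=\sup\{|\omega(t)|^2\mid t\in\cA,\ \Vert D^{1/4}t\Vert\leq1\}.
\]
\end{definition}

The tensor product of two correlations is a correlation on $\cA_1\odot\cA_2$, with operators $D_1\otimes D_2$ and $J_1\otimes J_2$. Thus the involution acts factor by factor. Clearly $\kappa(\omega_1\otimes\omega_2)\geq\kappa(\omega_1)\kappa(\omega_2)$.

An inclusion gives a correlation as follows. Take $\cG:=\cK^\circ\otimes\cH^\circ$, and let $D$ and $J$ be the restrictions of $\Delta_N\otimes\Delta_M^{-1}$ and $J_N\otimes J_M$. Take $\cA:=N^\circ\odot M'^\circ$, where $a\otimes b$ is identified with the vector $a\Omega\otimes b\Omega$. Then $(a\otimes b)^*=a^*\otimes b^*$, and $\Vert t\Vert$ always means the Hilbert space norm of $t\in\cA$. Put $\omega(a\otimes b):=(ab\Omega|\Omega)$. Since $b^*\Omega=J_M\Delta_M^{-1/2}b\Omega$, we have
\[
\omega(a\otimes b)=(a\Omega|b^*\Omega)=\big(C\Delta_N^{1/4}a\Omega\,\big|\,J_M\Delta_M^{-1/4}b\Omega\big),
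\]
and hence
\begin{equation}\label{E-kappa}
\kappa(\omega)=\kappa.
\end{equation}

Now let $N_i\subseteq M_i$, $i\in I$, be inclusions; the objects above carry the subscript $i$. A finite sequence in $I$ is \emph{alternating} if consecutive entries differ. The free product Hilbert space is
\[
\cH=\C\Omega\oplus\bigoplus_{(i_1,\dots,i_n)\text{ alternating},\ n\geq1}\cH_{i_1}^\circ\otimes\cdots\otimes\cH_{i_n}^\circ.
\]
Let $\lambda_i$ and $\rho_i$ be the representations of $B(\cH_i)$ that act on the first and on the last letter of a word, respectively. The \emph{free product inclusion} is
\[
N:=\bigvee_i\lambda_i(N_i)\ \subseteq\ M:=\bigvee_i\lambda_i(M_i),
\]
with the vector state of $\Omega$. One has $M'=\bigvee_i\rho_i(M_i')$, see \cite[Chapter 1]{VDN}. On each summand $\Delta_M$ is the tensor product of the $\Delta_{M_i}$, see \cite{Ba}, and the same applies to $\Delta_N$ on $[N\Omega]$. So $C$ is a direct sum of tensor products of the $C_i\!\upharpoonright_{\cK_i^\circ}$, and $\Vert C\Vert_{\mathrm{HS}}^2$ is the sum of $\kappa_{i_1}\cdots\kappa_{i_n}$ over all alternating sequences, the empty one included. Write $\theta_i:=\theta(N_i\subseteq M_i)$. Substituting $\kappa_i=\sum_{r\geq1}\theta_i^r$ turns this sum into $\sum_{n\geq0}(\sum_i\theta_i)^n$. Therefore
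\begin{equation}\label{E-add}
\theta(N\subseteq M)=\min\Big\{1,\sum_i\theta_i\Big\}.
\end{equation}

Finally let $I=\{1,2\}$. Denote by $\cX_i$ the closed span of the non-empty words which both begin and end with a letter from $\cH_i^\circ$. Define a linear map $\pi$ on each $\cA_i$ by $\pi(a\otimes b):=\lambda_i(a)\rho_i(b)$. Then $\pi(t^*)=\pi(t)^*$, and $\pi(t)$ commutes with $N'\cap M$. The definitions give, for $t\in\cA_i$,
\begin{equation}\label{E-vac}
\pi(t)\Omega\in\omega_i(t)\Omega+\cH_i^\circ\subseteq\omega_i(t)\Omega+\cX_i,
\end{equation}
and, for $a\otimes b\in\cA_i$ and $\zeta\in\cX_j$ with $j\neq i$,
\begin{equation}\label{E-cre}
\pi(a\otimes b)\zeta=a\Omega_i\otimes\zeta\otimes b\Omega_i\in\cX_i.
\end{equation}
In particular $\Vert\pi(t)\zeta\Vert=\Vert t\Vert\,\Vert\zeta\Vert$ for such $\zeta$.

\section{Technical Results}

\subsection{Two estimates on tensor products of correlations}
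The number $\kappa(\omega)$ refers to the symmetric norm $\Vert D^{1/4}t\Vert$, whereas \eqref{E-cre} involves $\Vert t\Vert$ and $\Vert t^*\Vert$. For high tensor powers the difference is subexponential on most of the spectrum. This is the reason for the first proposition.

\begin{proposition}\label{P-large}
Let $\omega$ be a correlation with $\kappa(\omega)>1$, and let $\varepsilon>0$. Then there are $m\geq1$ and $T\in\cA^{\odot m}$ such that
\[
\omega^{\otimes m}(T)=1,\qquad\Vert T\Vert<\varepsilon,\qquad\Vert T^*\Vert<\varepsilon.
\]
\end{proposition}

\begin{proof}
Suppose not. Then, for all $m$ and all $T\in\cA^{\odot m}$,
\begin{equation}\label{E-contra}
\varepsilon^2|\omega^{\otimes m}(T)|^2\leq\Vert T\Vert^2+\Vert(D^{1/2})^{\otimes m}T\Vert^2.
\end{equation}
The case $m=1$ gives a unique $\gamma\in\cG$ with $\omega(t)=((1+D)^{1/2}t\,|\,\gamma)$. Since $(1+D)^{1/2}t^*=J(1+D)^{1/2}t$, we have $J\gamma=\gamma$. Let $E$ be the spectral measure of $\log D$. Then
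\[
d\mu(s):=2\cosh(s/2)\,d(E(s)\gamma|\gamma)
\]
is a symmetric, locally finite measure on $\R$, and $|\omega(t)|^2\leq\mu(\R)\Vert D^{1/4}t\Vert^2$ whenever $\mu$ is finite. Thus $\mu(\R)>1$, and we can choose $R$ with $c:=\mu([-R,R])>1$. Put
\[
Z:=\{s\in[-R,R]^m\mid|s_1+\cdots+s_m|\leq2R\sqrt m\},\qquad w:=\mu^{\otimes m}(Z).
\]
By symmetry and Chebyshev's inequality, $w\geq\frac34c^m$.

The space $\cA^{\odot m}$ is a core for $B:=((1+D)^{1/2})^{\otimes m}$, and the right-hand side of \eqref{E-contra} is at most $\Vert BT\Vert^2$. So \eqref{E-contra} extends to the domain of $B$, with $\omega^{\otimes m}(T)$ replaced by $(BT|\gamma^{\otimes m})$. Apply it to $T:=f\gamma^{\otimes m}$, where $f$ is the function
\[
f(s):=1_Z(s)\prod_{r=1}^me^{-s_r/4}\big(2\cosh(s_r/2)\big)^{1/2}
\]
of the $m$ commuting copies of $\log D$. Then $(BT|\gamma^{\otimes m})=w$, while the right-hand side of \eqref{E-contra} equals
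\[
\int_Z2\cosh\big((s_1+\cdots+s_m)/2\big)\,d\mu^{\otimes m}(s)\leq2e^{R\sqrt m}\,w.
\]
Hence $\frac34\varepsilon^2c^m\leq2e^{R\sqrt m}$ for all $m$, which is absurd.
\end{proof}

The second proposition rests on the decomposition of a random walk at its minimum, familiar from the Wiener--Hopf factorization \cite[Chapter XII]{Fe}. For an alternating sequence $\bi=(i_1,\dots,i_p)$ in $\{1,2\}$ write $\cG_\bi:=\cG_{i_1}\otimes\cdots\otimes\cG_{i_p}$, with $\cG_\emptyset:=\C$.

\begin{proposition}\label{P-small}
Let $\omega_1,\omega_2$ be non-zero correlations with $\kappa(\omega_1)\kappa(\omega_2)\leq1$. Assume that $\omega_1$ is unbounded for the norm of $\cG_1$. Then there are vectors $\alpha_\bi,\beta_\bi\in\cG_\bi$ with $\alpha_\emptyset=\beta_\emptyset=1$ and $\sum_\bi(\Vert\alpha_\bi\Vert^2+\Vert\beta_\bi\Vert^2)<\infty$ such that
\begin{equation}\label{E-WH}
\prod_{r=1}^k\omega_{i_r}(t_r)=\sum_{p=0}^k\big(t_1\otimes\cdots\otimes t_p\,\big|\,\alpha_{(i_1,\dots,i_p)}\big)\big(\beta_{(i_k,\dots,i_{p+1})}\,\big|\,t_k^*\otimes\cdots\otimes t_{p+1}^*\big)
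\end{equation}
for every alternating $(i_1,\dots,i_k)$ and all $t_r\in\cA_{i_r}$. If $\omega_1=\omega_2$, these vectors depend only on the length of $\bi$.
\end{proposition}

\begin{proof}
Both $\kappa(\omega_i)$ are finite, so $\omega_i(t)=(D_i^{1/4}t|\Xi_i)$ with $\Vert\Xi_i\Vert^2=\kappa(\omega_i)$. Since $D_i^{1/4}t^*=J_iD_i^{1/4}t$, we have $J_i\Xi_i=\Xi_i$. Thus the distribution $\nu_i$ of $\log D_i$ in the unit vector $\Xi_i/\Vert\Xi_i\Vert$ is symmetric. Moreover $\nu_1\neq\delta_0$, since otherwise $\omega_1=(\,\cdot\,|\Xi_1)$ would be bounded. Choose $\delta>0$ with $b:=\nu_1((-\infty,-\delta])>0$.

For $\bi$ of length $p$ let $\Xi_\bi$ and $D_\bi$ be the tensor products of the $\Xi_{i_r}$ and of the $D_{i_r}$. Let $E_\bi$ be the joint spectral measure on $\R^p$ of the operators $\log D_{i_r}$. Write $S_r:=s_1+\cdots+s_r$ and $S_0:=0$, and put
\[
X_p:=\{s\mid S_p<S_r\text{ for }0\leq r<p\},\qquad Y_p:=\{s\mid S_p\leq S_r\text{ for }0\leq r<p\},
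\]
\[
\alpha_\bi:=D_\bi^{1/4}E_\bi(X_p)\Xi_\bi,\qquad\beta_\bi:=D_\bi^{1/4}E_\bi(Y_p)\Xi_\bi.
\]
These vectors are well defined, because $S_p\leq0$ on $Y_p\supseteq X_p$.

The space $\R^k$ is partitioned according to the first $p\in\{0,\dots,k\}$ at which $S_p$ is minimal. The $p$-th piece is given by the two conditions
\[
(s_1,\dots,s_p)\in X_p,\qquad(s_k,\dots,s_{p+1})\in-Y_{k-p}.
\]
With $\bj=(i_k,\dots,i_{p+1})$, the conjugations $J_i$ reverse the signs of the spectral variables and fix the $\Xi_i$, so that
\[
(\beta_\bj\,|\,t_k^*\otimes\cdots\otimes t_{p+1}^*)=\big(D_\bj^{1/4}(t_k\otimes\cdots\otimes t_{p+1})\,\big|\,E_\bj(-Y_{k-p})\Xi_\bj\big).
\]
The left-hand side of \eqref{E-WH} is $(D_\bi^{1/4}(t_1\otimes\cdots\otimes t_k)|\Xi_\bi)$ with $\bi=(i_1,\dots,i_k)$. Inserting the partition into it gives \eqref{E-WH}.

It remains to prove summability. The norms $\Vert\Xi_\bi\Vert$ are bounded, since $\bi$ is alternating and $\kappa(\omega_1)\kappa(\omega_2)\leq1$. Let $s_1,s_2,\dots$ be independent random variables whose laws are alternately $\nu_1$ and $\nu_2$, starting with either one, and put $m_p:=\min_{0\leq r\leq p}S_r$. It suffices to show that
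\[
\sum_{p\geq0}\mathbb E\big[e^{S_p/2};\,S_p=m_p\big]<\infty.
\]
With probability at least $b/2$, and independently of $s_1,\dots,s_p$, one has $s_{p+1}+s_{p+2}\leq-\delta$. If this happens and $S_p=m_p$, then $m_{p+2}\leq m_p-\delta$. Since $m_p$ is non-increasing, we get
\[
\tfrac b2(1-e^{-\delta/2})\,\mathbb E\big[e^{S_p/2};\,S_p=m_p\big]\leq\mathbb E\big[e^{m_p/2}-e^{m_{p+2}/2}\big].
\]
The sum over $p$ of the right-hand sides telescopes and is at most $2$.
\end{proof}

\subsection{A result for controlling the relative commutant}
We need two lemmas. The first takes the place of the averaging in \cite[Proposition 3.5]{U13}.

\begin{lemma}\label{L-fix}
Let $V$ be a bounded operator, $\Omega$ a vector, and $\cX,\cY$ closed subspaces. Suppose that $V\cX\subseteq\cX$ and $V^*\cY\subseteq\cY$, that both restrictions have norm less than $1$, and that $V^*\Omega\in\Omega+\cY$. Then there is $\xi\in\Omega+\cY$ such that $x\xi\perp\cX$ for every bounded operator $x$ commuting with $V^*$.
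\end{lemma}

\begin{proof}
The vector $\xi:=\Omega+\sum_{k\geq0}V^{*k}(V^*\Omega-\Omega)$ is fixed by $V^*$. For $\eta\in\cX$ we have $(x\xi|\eta)=(xV^{*k}\xi|\eta)=(x\xi|V^k\eta)\to0$ as $k\to\infty$.
\end{proof}

The second lemma will allow us to return from $\xi$ to $\Omega$.

\begin{lemma}\label{L-diff}
Let $N\subseteq M$ be an inclusion with $N$ diffuse, $\cH_0\subseteq\cH$ a finite dimensional subspace containing $\Omega$, and $\varepsilon>0$. Then there is $t=\sum_ja_j\otimes b_j\in\cA$ such that all $a_j\Omega$ and $b_j\Omega$ are orthogonal to $\cH_0$ and
\[
\Vert t\Vert<\varepsilon,\qquad\Big\Vert\sum_ja_jb_j\Omega-\Omega\Big\Vert<\varepsilon.
\]
In particular, the correlation $\omega$ is unbounded for the norm of $\cG$.
\end{lemma}

\begin{proof}
Let $e$ be the projection onto $\cH_0$. Choose an orthonormal basis $f_1,\dots,f_d$ of $eN\Omega$, and $c_l\in N$ with $ec_l\Omega=f_l$. Let $\delta>0$. Since $N$ is diffuse and $\mathrm{Tr}(e\,\cdot\,e)$ is normal, there is a finite partition of unity $p_1,\dots,p_n$ by projections of $N$ with $\mathrm{Tr}(ep_je)\leq\delta$. Then $\Vert p_jep_j\Vert$, $\Vert p_j\Omega\Vert^2$ and $|(p_j\Omega|f_l)|$ are all at most $\delta$. Put
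\[
a_j:=p_j-\sum_l(p_j\Omega|f_l)c_l,\qquad\xi_j:=(1-e)p_j\Omega.
\]
Both $a_j\Omega$ and $\xi_j$ are orthogonal to $\cH_0$. The vector
\[
\Omega-\sum_ja_j\xi_j=\sum_jp_jep_j\Omega+\sum_lc_l(1-e)\sum_j(p_j\Omega|f_l)p_j\Omega
\]
has norm at most $\delta(1+\sum_l\Vert c_l\Vert)$. With the operator $Q:=1-\sum_l(\,\cdot\,|f_l)c_l\Omega$, which does not depend on $\delta$, the vector
\[
\sum_ja_j\Omega\otimes\xi_j=(Q\otimes(1-e))\sum_jp_j\Omega\otimes p_j\Omega
\]
has norm at most $\Vert Q\Vert\delta^{1/2}$. Take $\delta$ small. Since $M'\Omega$ is dense and $\cH_0$ is finite dimensional, $M'\Omega\cap\cH_0^\perp$ is dense in $\cH_0^\perp$. So we may replace each $\xi_j$ by a nearby vector $b_j\Omega\in\cH_0^\perp$ with $b_j\in M'$.
\end{proof}

In the rest of this section $N\subseteq M$ is the free product of two inclusions $N_1\subseteq M_1$ and $N_2\subseteq M_2$, with $N_1$ diffuse and $N_2\neq\C$.

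\begin{proposition}\label{P-irr}
If $\kappa_1\kappa_2>1$, then $N'\cap M=\C$.
\end{proposition}

\begin{proof}
By \eqref{E-kappa}, Proposition \ref{P-large} applies to $\omega_1\otimes\omega_2$. We get $T\in(\cA_1\odot\cA_2)^{\odot m}$ with $(\omega_1\otimes\omega_2)^{\otimes m}(T)=1$ and $\Vert T\Vert,\Vert T^*\Vert<1$. Let $V$ be the image of $T$ under the linear map
\[
t_1\otimes\cdots\otimes t_{2m}\mapsto\pi(t_1)\cdots\pi(t_{2m}).
\]
Here $t_1\in\cA_1$ and $t_{2m}\in\cA_2$. By \eqref{E-cre}, $V$ acts on $\cX_1$ by placing the tensor $T$ around a word. So $V\cX_1\subseteq\cX_1$ and $\Vert V\eta\Vert=\Vert T\Vert\Vert\eta\Vert$ for $\eta\in\cX_1$. Likewise $V^*\cX_2\subseteq\cX_2$ and $\Vert V^*\zeta\Vert=\Vert T^*\Vert\Vert\zeta\Vert$ for $\zeta\in\cX_2$. Using \eqref{E-vac} and \eqref{E-cre} repeatedly, we see that
\[
\pi(t_{2m}^*)\cdots\pi(t_1^*)\Omega\in\overline{\omega_1(t_1)\omega_2(t_2)\cdots\omega_2(t_{2m})}\,\Omega+\cX_2.
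\]
Hence $V^*\Omega\in\Omega+\cX_2$. Lemma \ref{L-fix} now provides $\xi=\Omega+\zeta$ with $\zeta\in\cX_2$ such that
\begin{equation}\label{E-perp}
x\xi\perp\cX_1\qquad\text{for all }x\in N'\cap M.
\end{equation}

Fix $x\in N'\cap M$ and a word $\eta=h_1\otimes\cdots\otimes h_n$ with $n\geq1$. Let $\cH_0\subseteq\cH_1$ be spanned by $\Omega_1$ and those letters of $\eta$ which belong to $\cH_1^\circ$. Apply Lemma \ref{L-diff} to $N_1\subseteq M_1$, this $\cH_0$ and $\varepsilon>0$. The resulting $t=\sum_ja_j\otimes b_j\in\cA_1$ satisfies
\[
\Vert\pi(t)\Omega-\Omega\Vert<\varepsilon,\qquad\Vert\pi(t)\xi-\Omega\Vert\leq\varepsilon(1+\Vert\zeta\Vert),
\]
the latter by \eqref{E-cre}. We claim that
\begin{equation}\label{E-eta}
\pi(t)^*\eta\in(\eta|\pi(t)\Omega)\,\Omega+\cX_1.
\end{equation}
If $\eta\in\cH_1^\circ$, this holds because $\pi(t)^*$ preserves $\C\Omega\oplus\cH_1^\circ$. Otherwise we even have $\pi(t)^*\eta\in\cX_1$. Indeed, if $h_1\in\cH_2^\circ$, then $\lambda_1(a_j^*)$ puts the new letter $a_j^*\Omega_1\in\cH_1^\circ$ in front. If $h_1\in\cH_1^\circ$, then it replaces $h_1$ by $a_j^*h_1$, which lies in $\cH_1^\circ$ because $h_1\perp a_j\Omega_1$. The operator $\rho_1(b_j^*)$ behaves in the same way at the other end. This proves \eqref{E-eta}.

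By \eqref{E-perp} and \eqref{E-eta},
\[
(x\pi(t)\xi|\eta)=(x\xi|\pi(t)^*\eta)=(x\xi|\Omega)\,(\pi(t)\Omega|\eta).
\]
Letting $\varepsilon\to0$ gives $(x\Omega|\eta)=0$. Thus $x\Omega\in\C\Omega$, and $x$ is a scalar because $\Omega$ is separating for $M$.
\end{proof}

\subsection{Normality of the vacuum state}
If $\kappa_1\kappa_2<1$, the operator $C$ of the free product is of Hilbert--Schmidt class, and the next proposition then follows by a variant of the $L^2$-nuclearity argument of \cite{BDL,LTU}. The proof below also covers the critical case, in which $\Vert C\Vert_{\mathrm{HS}}=\infty$.

\begin{proposition}\label{P-normal}
If $\kappa_1\kappa_2\leq1$, then the functional $a\otimes b\mapsto(ab\Omega|\Omega)$ on $N\odot M'$ extends to a normal functional on $N\bar\otimes M'$.
\end{proposition}

\begin{proof}
By \eqref{E-kappa} and Lemma \ref{L-diff}, Proposition \ref{P-small} applies to $\omega_1,\omega_2$. Embed $\cG_\bi$ into $\cH\otimes\cH$ by
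\[
(\xi_1\otimes\eta_1)\otimes\cdots\otimes(\xi_p\otimes\eta_p)\mapsto(\xi_1\otimes\cdots\otimes\xi_p)\otimes(\eta_p\otimes\cdots\otimes\eta_1),
\]
and identify $\cG_\emptyset$ with $\C\,\Omega\otimes\Omega$. These subspaces are mutually orthogonal. Call a pair $(\bi,\bj)$ of alternating sequences \emph{admissible} if one of them is empty or their last entries differ, and put
\[
\psi(u):=\sum_{(\bi,\bj)\text{ admissible}}(u\beta_\bj|\alpha_\bi),\qquad u\in N\bar\otimes M'\subseteq B(\cH\otimes\cH).
\]
Group the vectors $\alpha_\bi$ and $\beta_\bj$ according to the last entry of the index. By their square summability, $\psi$ is then a sum of seven vector functionals, and so it is normal.

A \emph{left word} of type $(n_1,\dots,n_k)$, an alternating sequence, is a product $a=\lambda_{n_1}(a_1)\cdots\lambda_{n_k}(a_k)$ with $a_r\in N_{n_r}^\circ$. A \emph{right word} of that type is a product $b=\rho_{n_1}(b_1)\cdots\rho_{n_k}(b_k)$ with $b_r\in M_{n_r}'^\circ$. The empty product $1$ is allowed. These words span $\sigma$-weakly dense $*$-subalgebras of $N$ and $M'$. Hence it suffices to check that $\psi(a\otimes b)=(ab\Omega|\Omega)$ for a left word $a$ and a right word $b$. The number $(ab\Omega|\Omega)=(b\Omega|a^*\Omega)$ vanishes if the types differ. If they agree, it equals $\prod_r\omega_{n_r}(t_r)$ with $t_r:=a_r\otimes b_r$.

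Let $\bi=(i_1,\dots,i_p)$ and $\bj=(j_1,\dots,j_q)$ be admissible. Apply $a$ to a word in $\cH_{j_1}^\circ\otimes\cdots\otimes\cH_{j_q}^\circ$ and expand. Every term in which not all $q$ letters are annihilated is a non-empty word ending in $\cH_{j_q}^\circ$. By admissibility it is orthogonal to $\cH_{i_1}^\circ\otimes\cdots\otimes\cH_{i_p}^\circ$. In the remaining term the last $q$ factors of $a$ annihilate and the others create. The mirror image of this holds for $b$. Consequently $((a\otimes b)\beta_\bj|\alpha_\bi)$ vanishes unless both $a$ and $b$ have type $(i_1,\dots,i_p,j_q,\dots,j_1)$, and in that case it equals
\[
(t_1\otimes\cdots\otimes t_p\,|\,\alpha_\bi)\,(\beta_\bj\,|\,t_k^*\otimes\cdots\otimes t_{p+1}^*).
\]
Summing over all admissible pairs and using \eqref{E-WH} gives the assertion.
\end{proof}

\section{Some Consequences}

An inclusion $N\subseteq M$ is \emph{split} if there is a type I factor between $N$ and $M$. The following lemma is well known, cf.\ \cite{DL}; we recall its short proof.

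\begin{lemma}\label{L-split}
Let $N\subseteq M$ be an inclusion in which $M$ is a type {\rm III} factor. Suppose that $a\otimes b\mapsto(ab\Omega|\Omega)$ extends to a normal functional on $N\bar\otimes M'$. Then $N\subseteq M$ is split and $N'\cap M\cong N^{\mathrm{op}}\bar\otimes M$.
\end{lemma}

\begin{proof}
The extension is a normal state, and $\Omega$ is cyclic for $N\vee M'$. Hence $a\otimes b\mapsto ab$ extends to a normal representation of $N\bar\otimes M'$ on $\cH$. It is faithful, because it is faithful on the center $\mathcal Z(N)\otimes1$. The natural representation on $\cK\otimes\cH$ is faithful too. Both have $\sigma$-finite commutants of type III, so they are unitarily equivalent \cite[Proposition V.3.1]{Ta}. The equivalence carries $N$ to $N\otimes1$ and $M$ to $B(\cK)\bar\otimes M$, and both assertions follow.
\end{proof}

\begin{theorem}\label{T-main}
Let $N\subseteq M$ be the free product of inclusions $N_i\subseteq M_i$, $i\in I$, with $|I|\geq2$. Assume that $N_i\neq\C$ for all $i$ and that at least one $N_i$ is diffuse.
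\begin{itemize}
\item[(1)] If $\sum_i\theta(N_i\subseteq M_i)>1$, then $N'\cap M=\C$.
\item[(2)] If $\sum_i\theta(N_i\subseteq M_i)\leq1$, then $N\subseteq M$ is split, and $N'\cap M\cong N^{\mathrm{op}}\bar\otimes M$ is of type {\rm III}.
\end{itemize}
\end{theorem}

\begin{proof}
Let $N_1$ be diffuse, and group all other components into one. Since $\theta_1>0$, \eqref{E-add} shows that this does not affect whether $\sum_i\theta_i\leq1$. So we may assume $I=\{1,2\}$. Then $\theta_1+\theta_2\leq1$ is equivalent to $\kappa_1\kappa_2\leq1$, and (1) is Proposition \ref{P-irr}.

For (2) we use the following part of \cite[Theorem 4.1]{U11}. If $M_1,M_2\neq\C$ are not both two-dimensional, then $M$ is the direct sum of a finite dimensional algebra, possibly $0$, and a factor; the factor is of type III unless both given states are tracial. In our case the finite dimensional summand is absent, because $M$ contains the diffuse algebra $N_1$ unitally. The state on $M_1$ is not tracial, since otherwise $\kappa_1=\dim N_1-1=\infty$. Thus $M$ is a type III factor, and Proposition \ref{P-normal} and Lemma \ref{L-split} complete the proof.
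\end{proof}

We turn to the question of \cite{LTU}. A two-dimensional \emph{Borchers triple} $(M,U,\Omega)$ consists of a von Neumann algebra $M$, a cyclic and separating unit vector $\Omega$, and a unitary representation
\[
U(x)=e^{i(x_+P_+-x_-P_-)},\qquad x=(x_+,x_-)\in\R^2,
\]
fixing $\Omega$, such that $P_\pm\geq0$ and $U(x)MU(x)^*\subseteq M$ whenever $x_\pm\geq0$. Its \emph{double cone algebras} are the translates of $(U(x)MU(x)^*)'\cap M$ with $x_\pm>0$. In the free product of such triples, $U(x)$ acts on each letter of a word by the corresponding $U_i(x)$. Hence $U(x)MU(x)^*\subseteq M$ is the free product of the inclusions $U_i(x)M_iU_i(x)^*\subseteq M_i$.

\begin{lemma}\label{L-Bor}
Let $(M,U,\Omega)$ be a Borchers triple, let $x_\pm\geq0$, and let $C$ be the operator \eqref{E-C} for $N:=U(x)MU(x)^*$. Then $C$ is non-compact on every infinite dimensional closed subspace which is invariant under $U$ and all $\Delta_M^{it}$.
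\end{lemma}

\begin{proof}
Borchers's theorem \cite{Bo} states that $\Delta_M^{it}P_\pm\Delta_M^{-it}=e^{\mp2\pi t}P_\pm$. So $t\mapsto\Delta_M^{it}U(x)\Delta_M^{-it}$ has a bounded analytic continuation to the strip $-1/2\leq\mathrm{Im}\,t\leq0$. Its value at $t=-i/4$ is $e^{-B}$, where $B:=x_+P_++x_-P_-$. Thus $\Delta_M^{1/4}U(x)y\Omega=e^{-B}\Delta_M^{1/4}y\Omega$ for $y\in M$. Since $\Delta_N=U(x)\Delta_MU(x)^*$, this means $C=e^{-B}U(x)^*$.

Suppose that $e^{-B}$ is compact on a subspace invariant under $U$ and all $\Delta_M^{it}$. As $e^{-B}$ is injective and commutes with $U$, the subspace is spanned by joint eigenvectors of $P_+$ and $P_-$. If such a vector $\xi$ had a non-zero joint eigenvalue, then $\Delta_M^{it}\xi$ would have a different one for each $t\neq0$. Then $\Delta_M^{it}\xi\perp\xi$ for $t\neq0$, contradicting continuity. So $B=0$ on the subspace, which is therefore finite dimensional.
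\end{proof}

\begin{corollary}\label{C-Bor}
Let $(M,U,\Omega)$ be the free product of at least two Borchers triples $(M_i,U_i,\Omega_i)$ with $M_i\neq\C$, and suppose that some $M_i$ is diffuse. Then $(U(x)MU(x)^*)'\cap M=\C$ whenever $x_\pm\geq0$. In particular, all double cone algebras are trivial.
\end{corollary}

\begin{proof}
By Lemma \ref{L-Bor} a diffuse component has $\theta_i=1$, and every other component has $\theta_j>0$. Apply Theorem \ref{T-main} (1).
\end{proof}

Diffuseness is automatic when the vacuum is the only translation invariant vector up to scalars, since $M_i$ is then a type III$_1$ factor \cite{Lo}. A half-sided modular inclusion has the form $U(1,0)MU(1,0)^*\subseteq M$ for a Borchers triple with $P_-=0$, see \cite{AZ}. So the corollary also shows that the free product of two half-sided modular inclusions of diffuse algebras is irreducible; in \cite{LTU} infinitely many identical components were needed.

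Next consider M\"obius covariant nets. Two intervals $I\Subset\tilde I$ have \emph{inner distance} $\ell>0$ if a M\"obius transformation carries them to $(-e^{-\ell},e^{-\ell})$ and $(-1,1)$. Let $L_0$ be the conformal Hamiltonian. By the identity of Buchholz, D'Antoni and Longo \cite[\S3]{BDL}, the operator \eqref{E-C} for the local algebras of $I\Subset\tilde I$ equals $e^{-\ell L_0}$ up to unitary factors. The local algebras of a non-trivial net with unique vacuum are type III$_1$ factors. Hence Theorem \ref{T-main} replaces the sufficient condition of \cite{LTU} by an exact one.

\begin{corollary}\label{C-Mob}
Take at least two non-trivial M\"obius covariant nets, each with unique vacuum, with conformal Hamiltonians $L_0^{(i)}$. Let $I\Subset\tilde I$ have inner distance $\ell$. The free product of the corresponding inclusions of local algebras is split if
\[
\sum_i\Big(1-\frac{1}{\mathrm{Tr}\,e^{-2\ell L_0^{(i)}}}\Big)\leq1,
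\]
and it has trivial relative commutant otherwise.
\end{corollary}

The same method applies to the free Gaussian functor, although the inclusions it produces need not be free products. Let $H$ be a standard real subspace of a separable Hilbert space $\fh$, with Tomita operator $S$, modular operator $\Delta_H$ and symplectic complement $H'$. The Tomita operator of $H'$ is $F:=S^*$. Let $l(\cdot)$ and $r(\cdot)$ be the left and right creation operators on the full Fock space $\cF=\C\Omega\oplus\bigoplus_{n\geq1}\fh^{\otimes n}$. For a closed real subspace $K\subseteq H$ put $\Gamma(K):=\{l(k)+l(k)^*\mid k\in K\}''$. We recall from \cite{Sh,Va} that $\Omega$ is cyclic and separating for $\Gamma(H)$, that $\Gamma(H)'=\{r(h)+r(h)^*\mid h\in H'\}''$, and that $\Gamma(H)$ is a type III factor if $\Delta_H\neq1$. The Wick words
\begin{align*}
W(k_1,\dots,k_n)&=\sum_{p=0}^nl(k_1)\cdots l(k_p)\,l(Sk_{p+1})^*\cdots l(Sk_n)^*,&&k_j\in K+iK,\\
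W'(h_1,\dots,h_n)&=\sum_{p=0}^nr(h_1)\cdots r(h_p)\,r(Fh_{p+1})^*\cdots r(Fh_n)^*,&&h_j\in H'+iH',
\end{align*}
span $\sigma$-weakly dense $*$-subalgebras of $\Gamma(K)$ and $\Gamma(H)'$. Their adjoints are $W(Sk_n,\dots,Sk_1)$ and $W'(Fh_n,\dots,Fh_1)$. The subspace $K$ is standard in $[K+iK]$. Let $\Delta_K$ be its modular operator there, and define $C_0\Delta_K^{1/4}k:=\Delta_H^{1/4}k$ for $k\in K+iK$.

\begin{theorem}\label{T-Fock}
Let $K$ be infinite dimensional. If $\Vert C_0\Vert_{\mathrm{HS}}>1$, then $\Gamma(K)'\cap\Gamma(H)=\C$. If $\Vert C_0\Vert_{\mathrm{HS}}\leq1$, then $\Gamma(K)\subseteq\Gamma(H)$ is split.
\end{theorem}

\begin{proof}
On $\cA:=(K+iK)\odot(H'+iH')$, with $D:=\Delta_K\otimes\Delta_H^{-1}$ and $(k\otimes h)^*=Sk\otimes Fh$, the formula $\omega(k\otimes h):=(h|Sk)=(k|Fh)$ defines a correlation. As in \eqref{E-kappa}, $\kappa(\omega)=\Vert C_0\Vert_{\mathrm{HS}}^2$. Define $\pi$ on each $\cA^{\odot n}$ by
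\[
\pi\big((k_1\otimes h_1)\otimes\cdots\otimes(k_n\otimes h_n)\big):=W(k_1,\dots,k_n)\,W'(h_1,\dots,h_n).
\]
The role of Lemma \ref{L-diff} is played by the following observation.
\begin{itemize}
\item[($*$)] Let $Z\subseteq K$ be a real subspace and $Z'\subseteq H'+iH'$ a complex subspace, both of finite codimension. Then there are sums $t=\sum_jk_j\otimes h_j$ with $k_j\in Z$, $h_j\in Z'$, $\omega(t)=1$ and $\Vert t\Vert$ arbitrarily small.
\end{itemize}
Indeed, $[Z']$ has finite codimension in $\fh$. So $Z\cap[Z']$ is infinite dimensional and contains $n$ vectors $k_j$ which are orthonormal in $\fh$. If $h_j\in Z'$ is close to $k_j/n$, then $\omega(t)$ is close to $1$ and $\Vert t\Vert$ is close to $n^{-1/2}$. Rescaling $t$ proves ($*$).

Assume $\kappa(\omega)>1$. Choose $t_-=k_-\otimes h_-\in\cA$ with $\omega(t_-)=1$. By ($*$) there is also $t_+=k_+\otimes h_+\in\cA$ with $\omega(t_+)=1$, $k_+\perp Sk_-$ and $h_+\perp Fh_-$. By Proposition \ref{P-large} we find $T=t_+\otimes T_0\otimes t_-\in\cA^{\odot n}$ with $\omega^{\otimes n}(T)=1$ and $\Vert T\Vert,\Vert T^*\Vert<1$. Put
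\[
V:=\pi(T),\qquad\cX:=\{Sk_-\}^\perp\otimes\cF\otimes\{Fh_-\}^\perp,\qquad\cY:=Sk_-\otimes\cF\otimes Fh_-.
\]
All terms of $V$ containing an annihilation operator vanish on $\cX$, and the same holds for $V^*$ on $\cY$. Hence $V$ preserves $\cX$ with norm $\Vert T\Vert$, and $V^*$ preserves $\cY$ with norm $\Vert T^*\Vert$. In $V^*\Omega$ the fully contracted term is $\Omega$, and all the other terms lie in $\cY$. Lemma \ref{L-fix} gives $\xi\in\Omega+\cY$ with $x\xi\perp\cX$ for all $x\in\Gamma(K)'\cap\Gamma(H)$.

Let $\eta$ be a non-empty word with first letter $f$ and last letter $g$. Use ($*$) under the constraints $k_j\perp f$, $k_j\perp Sk_-$, $h_j\perp g$ and $Fh_j\perp Fh_-$. Since $Sk_j=k_j$, we get
\[
\pi(t)\xi=\Omega+\sum_jk_j\otimes\xi\otimes h_j,\qquad\pi(t)^*\eta=\sum_jk_j\otimes\eta\otimes Fh_j\in\cX.
\]
Thus $(x\pi(t)\xi|\eta)=0$, and letting $\Vert t\Vert\to0$ gives $(x\Omega|\eta)=0$. Hence $x$ is a scalar.

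Assume now $\kappa(\omega)\leq1$. By ($*$), Proposition \ref{P-small} applies with $\omega_1=\omega_2=\omega$. Embed the resulting vectors $\alpha_p,\beta_p$, $p\geq0$, into $\cF\otimes\cF$ as in the proof of Proposition \ref{P-normal}, and let $\alpha,\beta$ be their sums. With $e$ running through an orthonormal basis of $\fh$, define
\[
\Phi(a):=a-\sum_er(e)\,a\,r(e)^*,\qquad\Phi'(b):=b-\sum_el(e)\,b\,l(e)^*.
\]
Each of these maps is a difference of two normal $*$-homomorphisms of $B(\cF)$. So $\psi(u):=((\Phi\otimes\Phi')(u)\beta\,|\,\alpha)$ is a normal functional. When $\Phi(W(k_1,\dots,k_n))$ is applied to a word, the subtraction removes exactly those terms of the Wick formula which leave some letter of the word untouched. What remains is the term in which the whole word is annihilated. The same holds for $\Phi'$. Therefore, by \eqref{E-WH},
\[
\psi\big(W(k_1,\dots,k_n)\otimes W'(h_1,\dots,h_m)\big)=\delta_{nm}\prod_{j=1}^n\omega(k_j\otimes h_j),
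\]
which is the vacuum expectation of the product of the two Wick words. Finally $\Delta_H\neq1$, since otherwise $C_0$ would be an isometry of infinite rank. Lemma \ref{L-split} completes the proof.
\end{proof}

We close with two examples for Theorem \ref{T-Fock} and a comment on its scope. First, let $H$ be the wedge subspace of the two-dimensional massive free field, and let $K$ be a translate of $H$ into the wedge. Lemma \ref{L-Bor}, applied to the one-particle space, shows that $C_0$ is non-compact. Hence the full Fock space version of this field has trivial double cone algebras, whatever their size. Second, let $K\subseteq H$ be the one-particle subspaces of the $U(1)$-current for two intervals at inner distance $\ell$, as in \cite{DLR}. Here $L_0$ has the simple eigenvalues $1,2,\dots$, so that $\Vert C_0\Vert_{\mathrm{HS}}^2=(e^{2\ell}-1)^{-1}$. The inclusion is therefore split for $\ell\geq\frac12\log2$ and irreducible for $\ell<\frac12\log2$. Our proofs use the fact that annihilation acts only on the outermost letters of a word. They do not cover the twisted Fock spaces of \cite{CL} with non-zero twist, for which we leave the corresponding question open.

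\end{document}
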